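\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\GC}{G^{\bf C}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\del}{\partial}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\ad}{{\rm ad}\,}

\begin{document}

\begin{center}
{\Large\bf BPS WALLS AND WEBS IN MASSIVE\\ HYPER-K\"AHLER QUOTIENTS\\[1mm]
AT ARBITRARY GAUGE COUPLING}

\vskip 6mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
All BPS walls of finite tension are classified in massive hyper-K\"ahler
quotient models with any compact gauge group, hypermultiplet representation
and real masses, provided that the Fayet-Iliopoulos parameters leave no gauge
generator unbroken. The classification holds in the nonlinear sigma model
and at every finite gauge coupling. The total moduli space is always the
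subset of the quotient on which all massive gauge invariants vanish.
The same result is proved for webs of walls in any codimension, and the
solutions converge uniformly to those of the sigma model at the optimal
rate $1/g^2$. In particular we prove the conjectures that the $U(N_{\rm C})$
master equations for walls and for webs have a unique solution for every
moduli matrix.
\end{abstract}

\section{Introduction}

A supersymmetric (SUSY) brane world in five dimensions needs a theory with
eight supercharges, and BPS domain walls are the simplest candidates for the
brane. Such walls exist in hyper-K\"ahler (HK) sigma models whose potential
is the square of a tri-holomorphic Killing vector \cite{AT}.
Arai, Naganuma, Nitta and Sakai \cite{ANNS} built the Eguchi-Hanson model as a
massive HK quotient by $U(1)$ and obtained its wall with manifest SUSY.
Multi-walls are known for $T^*{\bf C}P^n$ \cite{GTT}, for cotangent bundles
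of Grassmann manifolds \cite{INOS}, and for Abelian quotients with parallel
Fayet-Iliopoulos (FI) triplets \cite{Global}.

Much less is established once the vector multiplet has a kinetic term with a
finite coupling $g$. Isozumi, Nitta, Ohashi and Sakai \cite{INOS} reduced the
BPS equations of the $U(N_{\rm C})$ theory to a matrix ``master equation'',
and conjectured that it has exactly one solution for each moduli matrix.
Index theorems support the conjecture \cite{Index}. Sakai and Yang \cite{SY}
proved it for $U(1)$, and for moduli matrices which split into $U(1)$ problems.
The corresponding conjecture for $\frac14$ BPS webs was made in
Ref.~\cite{Webs}, where uniqueness was shown for $U(1)$.
We know of no proof of either conjecture in general.

In this paper we prove both, as special cases of a theorem for an arbitrary
compact gauge group and arbitrary hypermultiplets. The masses may be
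degenerate or incommensurate, and the FI triplets need not be parallel.
We assume only that the constraints leave no gauge generator unbroken.
For every $0<g\le\infty$, the BPS solutions with bounded scalar fields
correspond one to one to the points of the HK quotient where all holomorphic
gauge invariants of nonzero mass vanish. For walls, boundedness is shown to be
equivalent to finite tension, so no boundary condition has to be assumed.
The analysis is classical throughout.

The paper proceeds as follows. Sec.~2 introduces the model and describes the
work on which our method draws. In Sec.~3 the constraints are solved.
Sec.~4 gives the BPS equations and solves them in the sigma model.
Secs.~5 and 6 establish uniqueness and existence at finite coupling.
In Sec.~7 we state the theorem and complete its proof.
Sec.~8 applies it to three models.

\section{${\cal N}=2$ Model with an Arbitrary Gauge Group}

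Let $G$ be a compact connected group of unitary matrices, $\GC$ its
complexification, and $\pp$ the space of its Hermitian generators.
Each element of $\GC$ is uniquely $U{\rm e}^s$ with $U\in G$ and $s\in\pp$.
We fix an invariant inner product $(\,,)$ on $\pp$, which contains the ratios
of the couplings of the factors of $G$.

The hypermultiplet scalars are $q=(\phi,\chi)\in R\oplus R^*$, where $R$ is a
finite-dimensional unitary representation. The masses $m_\alpha$
$(\alpha=1,\dots,d)$ are Hermitian operators on $R$ commuting with $G$ and with
one another. Generators and masses act as
\begin{equation}
 sq=(s\phi,-\chi s),\qquad M_\alpha q=(m_\alpha\phi,-\chi m_\alpha).
\end{equation}
Each mass is accompanied by a vector multiplet scalar $\Sigma_\alpha\in\pp$.
Parallel walls involve one real mass, $d=1$. Webs in four dimensions involve
a complex mass, $d=2$ \cite{Webs}. Larger $d$ covers networks of the kind
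studied in Ref.~\cite{Networks}.

The FI parameters $c\in\pp$ and $b\in\pp\otimes{\bf C}$ are central.
We include them in the moment maps:
\begin{equation}
 (\mu(q),s)=q^\dagger sq-(c,s),\qquad (\nu(q),s)=\chi s\phi-(b,s).
\end{equation}
The HK quotient \cite{HKLR} is $X=\cV/G$, where $\cV=\{\mu=\nu=0\}$.
Our standing assumption is
\begin{equation}
 sq\neq0\quad\mbox{for all } q\in\cV \mbox{ and } 0\ne s\in\pp .
 \label{reg}
\end{equation}
It makes $X$ a manifold or an orbifold. It holds, for instance, for framed
unitary quivers with generic FI parameters \cite{Nak1}. A vacuum is a point
$q\in\cV$ with $M_\alpha q=\Sigma_\alpha q$ for some $\Sigma_\alpha\in\pp$,
taken up to $G$.

For $d=1$, with $D=\del_y+iA$, the tension of a static configuration is
\begin{align}
 T&=\int dy\Big[|Dq|^2+|(M-\Sigma)q|^2+\frac{|D\Sigma|^2}{g^2}
     +\frac{g^2}{4}\big(|\mu|^2+4|\nu|^2\big)\Big]\nonumber\\
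  &=\int dy\Big[|Dq-(M-\Sigma)q|^2+\frac1{g^2}\Big|D\Sigma+\frac{g^2}2\mu\Big|^2
     +g^2|\nu|^2+\del_yW\Big],\label{tension}\\
 W&=q^\dagger(M-\Sigma)q+(c,\Sigma).\nonumber
\end{align}
We have used $SU(2)_R$ to fix the complex structure selected by the wall.
Nothing is lost, because $b$ remains arbitrary. At $g=\infty$ the term
$|D\Sigma|^2/g^2$ is absent and $\mu=\nu=0$ is imposed. This is the massive
sigma model on $X$.

Several ideas used below come from earlier work. Integrating the matter
equation by a complex gauge transformation is the moduli matrix method of
Refs.~\cite{INOS,Webs}. The description of walls as gradient flows on a general
Higgs branch appears in Refs.~\cite{Global,BDGH}. Sec.~3 is standard
Kempf-Ness theory \cite{KN}, which we derive in the form needed for real $c$.
The comparison of two Hermitian metrics in Sec.~5 follows Donaldson,
Corlette and Simpson \cite{DCS}.

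The closest mathematical results are the Hitchin-Kobayashi correspondences for
vortices \cite{Mundet}, in particular that of Venugopalan \cite{Venu} for
surfaces with cylindrical ends and free group actions; see also
Ref.~\cite{Frau}. Walls with commensurate masses lift to vortices on a
cylinder \cite{Cylinder}, so that route should reach part of the case $d=1$.
It does not apply directly to incommensurate masses or to webs, whose energy is
infinite. Our main new ingredient is the bound (\ref{apriori}), which holds at
arbitrarily weak coupling and requires no decay at infinity.

\section{Solving the Constraints by the Complexified Gauge Group}

Put $\cZ=\GC\cdot\cV\subset\{\nu=0\}$. Call $q$ {\it $a$-regular} if
$|sq|\ge a|s|$ for all $s\in\pp$, where $a>0$. For $q\in\cV$ and $s,t\in\pp$,
\begin{equation}
 |(s+it)q|^2=|sq|^2+|tq|^2+(c,i[s,t])=|sq|^2+|tq|^2 .
\end{equation}
By (\ref{reg}), no complex generator annihilates a point of $\cV$, or therefore
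of $\cZ$. So the points of any compact subset of $\cZ$ are $a$-regular with a
common $a$.

Choose $\Lambda>0$ with $|sq|\le\Lambda|s||q|$ for all $s,q$, and write
$\hat s=s/|s|$. If $q$ is $a$-regular, then
\begin{equation}
\begin{gathered}
 (\mu({\rm e}^sq)-\mu(q),\hat s)
 =2\int_0^{|s|}|{\rm e}^{r\hat s}\hat sq|^2dr\ \ge\ 2f(|s|),\\
 f(u)\equiv\frac{a^2}{2\Lambda}\big(1-{\rm e}^{-2\Lambda u}\big).
\end{gathered}
\label{mono}
\end{equation}
Thus an element of $\GC$ relating two points of $\cV$ lies in $G$.
Each $q\in\cZ$ then has a unique $h(q)\in\pp$ with ${\rm e}^{h(q)}q\in\cV$,
and $X=\cZ/\GC$. The derivative of $s\mapsto\mu({\rm e}^sq)$ at $s=0$ is
$2\Gamma_q$, where
\begin{equation}
 (\Gamma_qs,t)={\rm Re}\,(sq)^\dagger(tq).
\end{equation}
It is invertible at regular points. By the implicit function theorem, $h$ is
smooth and $\cZ$ is open in $\{\nu=0\}$.

A point $q$ with $\nu(q)=0$ lies in $\cZ$ if and only if
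\begin{equation}
 \mbox{no } 0\ne s\in\pp \mbox{ has both } (c,s)\ge0 \mbox{ and }
 \sup_{t\ge0}|{\rm e}^{ts}q|<\infty .
 \label{stab}
\end{equation}
To see this, note that $\ell(U{\rm e}^s)=(c,s)$ is a homomorphism
$\GC\to{\bf R}$, and put $\Psi_q(\gamma)=\frac12|\gamma q|^2-\ell(\gamma)$.
The function $\Psi_q({\rm e}^{ts}\gamma)$ is convex in $t$, with derivative
$(\mu({\rm e}^{ts}\gamma q),s)$. For $q\in\cV$, Eq.~(\ref{mono}) shows that
$\Psi_q\to+\infty$ at infinity. The same holds for $q\in\cZ$, since
$\Psi_{\gamma'q}(\gamma)=\Psi_q(\gamma\gamma')+\ell(\gamma')$.
This implies (\ref{stab}).

Conversely, the set $\{s:\Psi_q({\rm e}^s)\le\Psi_q(1)\}$ is closed and
star-shaped. If it is unbounded it contains a ray. Along that ray the sum of
exponentials $|{\rm e}^{ts}q|^2$ grows at most linearly, so it is bounded, and
$(c,s)\ge0$. Hence (\ref{stab}) forces $\Psi_q$ to have a minimum, at which
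$\mu=0$.

Since the masses commute with $G$, the criterion (\ref{stab}) shows that
${\rm e}^{M\cdot x}$ preserves $\cZ$ for all $x\in{\bf R}^d$.

The holomorphic $G$-invariant polynomials in $q$ are generated by finitely
many homogeneous $P_j$ of degrees $n_j>0$. We choose them to have definite
masses $w_j\in{\bf R}^d$:
\begin{equation}
 P_j({\rm e}^{M\cdot x}q)={\rm e}^{w_j\cdot x}P_j(q).
 \label{weight}
\end{equation}
All $P_j$ vanish at $q$ exactly when $0$ lies in the closure of $\GC q$
\cite{MFK}. A zero of $\mu+c$ has minimal norm in its orbit, by convexity of
$|{\rm e}^{ts}q|^2$. So the function $|\mu+c|+\sum_j|P_j|^{2/n_j}$, which is
homogeneous of degree two, vanishes only at $q=0$. It follows that
\begin{equation}
 |q|^2\le C\Big(1+|\mu(q)|+\sum_j|P_j(q)|^{2/n_j}\Big).
 \label{proper}
\end{equation}
In particular $\cV_\rho=\{q\in\cV:|P_j(q)|\le\rho\mbox{ for all }j\}$ is compact.
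The moduli space will turn out to be
\begin{equation}
 \cM=\{q\in\cV:\ P_j(q)=0\mbox{ whenever }w_j\neq0\}/G\ \subset X .
 \label{moduli}
\end{equation}

\section{BPS Equations and Their Solution in the Nonlinear Sigma Model}

All fields are smooth functions of $x\in{\bf R}^d$. We write
$D_\alpha=\del_\alpha+iA_\alpha$ and $\Delta=\del_\alpha\del_\alpha$, and norms
include a sum over free indices. The BPS equations are
\begin{gather}
 [D_\alpha+\Sigma_\alpha,D_\beta+\Sigma_\beta]=0,\qquad
 D_\alpha q=(M_\alpha-\Sigma_\alpha)q,\qquad \nu(q)=0,\label{bps1}\\
 F_g\equiv K+\frac{g^2}{2}\mu(q)=0,\qquad K\equiv D_\alpha\Sigma_\alpha .
 \label{bps2}
\end{gather}
For $d=1$ they follow from (\ref{tension}), and for $d=2$ they are the
equations of Ref.~\cite{Webs} written for general $G$ and $R$.
At $g=\infty$, Eq.~(\ref{bps2}) is replaced by $\mu(q)=0$.
A solution is called {\it bounded} if $q$ and $\Sigma$ are bounded.

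By a {\it configuration} $\cC$ we mean a solution of (\ref{bps1}) alone.
Since $D+\Sigma$ is flat, every configuration has the form
\begin{equation}
 iA_\alpha+\Sigma_\alpha=S^{-1}\del_\alpha S,\qquad
 q=S^{-1}{\rm e}^{M\cdot x}q_0,\qquad \nu(q_0)=0,
 \label{S}
\end{equation}
with $S(x)\in\GC$. The pair $(S,q_0)$ is fixed up to a constant element of $\GC$.
We call the orbit $\GC q_0=\GC q(0)$ the {\it modulus}.
The gauge invariant $\Omega=SS^\dagger$ satisfies
$\del_\alpha\Omega=2S\Sigma_\alpha S^\dagger$. In the gauge $S=\Omega^{1/2}$,
Eq.~(\ref{bps2}) becomes the master equation
\begin{equation}
 \del_\alpha(\Omega^{-1}\del_\alpha\Omega)
 =-g^2\,\Omega^{-1/2}\mu\big(\Omega^{-1/2}{\rm e}^{M\cdot x}q_0\big)\Omega^{1/2}.
 \label{master}
\end{equation}

Take $q_0\in\cV_\rho$ representing a point of $\cM$. The configuration
$\cC_\infty$ with
\begin{equation}
 S_\infty(x)=\exp\big[-h({\rm e}^{M\cdot x}q_0)\big]
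 \label{sigma}
\end{equation}
solves the equations at $g=\infty$. By Sec.~3 it is the only such solution with
this modulus, up to gauge. All $P_j$ are constant along it, so it stays in the
compact set $\cV_\rho$. Unless stated otherwise, constants $C$ and $a$ depend
only on the model and on $\rho$, and not on $g$ or $q_0$.

At regular points define smooth $G$-equivariant functions
$\sigma_\alpha(q)\in\pp$ by
\begin{equation}
 {\rm Re}\,(tq)^\dagger(M_\alpha-\sigma_\alpha(q))q=0\quad\mbox{for all }t\in\pp .
 \label{sig}
\end{equation}
Differentiating $\mu(q)=0$ gives $\Sigma_\alpha=\sigma_\alpha(q)$ on
$\cC_\infty$. Also ${\rm Im}\,(tq)^\dagger D_\alpha q=0$, since it is
proportional to $(c,i[t,\Sigma_\alpha])$. These are the algebraic equations of
motion of the auxiliary fields of the sigma model.
From $K=d\sigma_\alpha(D_\alpha q)$ and (\ref{sig}) we find on $\cC_\infty$
\begin{equation}
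\begin{gathered}
 |\Sigma|+|Dq|\le C,\qquad |K|\le C|Dq|,\\
 |Dq|^2=\del_\alpha{\cal J}_\alpha,\qquad
 {\cal J}_\alpha\equiv\tfrac12q^\dagger M_\alpha q .
\end{gathered}
\label{div}
\end{equation}

\section{Uniqueness and Bounds at Finite Gauge Coupling}

We shall often use the following maximum principle.

\medskip\noindent
(MP) {\it Let $v$ be continuous on ${\bf R}^d$ with $\max(v,0)=o(|x|^2)$.
If $v$ is $C^2$ with $\Delta v\ge\eta$ on $\{v>k\}$, for a constant $\eta>0$,
then $v\le k$.}

\medskip\noindent
Indeed, otherwise $v-\epsilon|x|^2$ would attain a maximum larger than $k$ for
every small $\epsilon>0$, and there $\Delta v\le2d\epsilon$.

For a field $s(x)\in\pp$, let ${\rm e}^s\cC$ be the configuration obtained by
$S\to S{\rm e}^{-s}$, $q\to{\rm e}^sq$. Any two configurations with the same
modulus are related in this way, up to gauge. To first order in $s$,
\begin{equation}
 \delta\Sigma_\alpha=-D_\alpha s,\qquad
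 \delta(iA_\alpha)=-[\Sigma_\alpha,s],\qquad \delta K=L_0s,
 \label{var}
\end{equation}
where $L_0s=-D_\alpha D_\alpha s+[\Sigma_\alpha,[\Sigma_\alpha,s]]$.
This operator obeys
\begin{equation}
 (L_0s,s)=-\tfrac12\Delta|s|^2+|Ds|^2+|[\Sigma,s]|^2 .
 \label{L0}
\end{equation}
Where $s\ne0$ the right side is at least $-|s|\Delta|s|$, because
$|Ds|\ge|\del|s||$.

Integrate (\ref{var}) along ${\rm e}^{ts}\cC$, $0\le t\le1$, and denote the
quantities of ${\rm e}^s\cC$ by a prime. Where $s\neq0$ we obtain
\begin{equation}
 \del_\alpha|s|=(\Sigma_\alpha-\Sigma'_\alpha,\hat s),\qquad
 \Delta|s|\ge(K-K',\hat s).
 \label{lip}
\end{equation}
If the field $q$ of $\cC$ is everywhere $a$-regular, (\ref{mono}) then gives
\begin{equation}
 \Delta|s|\ \ge\ g^2f(|s|)-|F_g'-F_g| .
 \label{key}
\end{equation}
Suppose both configurations are solutions. Applying (MP) for every $k>0$ gives
the uniqueness statement:

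\medskip\noindent
(U) {\it If $\cC$ is an everywhere $a$-regular solution and ${\rm e}^s\cC$ is a
solution with $|s|=o(|x|^2)$, then $s=0$.}

\medskip\noindent
By (\ref{lip}), the growth condition holds whenever $\Sigma$ and $\Sigma'$ are
bounded.

Next we derive an equation for $\Sigma$. Flatness means
$D_\alpha\Sigma_\beta=D_\beta\Sigma_\alpha$ and
$[D_\alpha,D_\beta]=-[\Sigma_\alpha,\Sigma_\beta]$, whence
$L_0\Sigma_\beta=-D_\beta K$. On a solution this reads
\begin{equation}
 (L_0\Sigma_\beta,t)=g^2\,{\rm Re}\,(tq)^\dagger(M_\beta-\Sigma_\beta)q
 \quad\mbox{for all }t\in\pp .
 \label{boch}
\end{equation}
Put $t=\Sigma_\beta$, and use (\ref{L0}) together with
$\del_\alpha{\cal J}_\alpha={\rm Re}\,(M_\alpha q)^\dagger D_\alpha q$.
We get two inequalities,
\begin{align}
 \Delta|\Sigma|^2&\ge g^2\big(|\Sigma q|^2-|Mq|^2\big),\label{boch1}\\
 \tfrac12\Delta|\Sigma|^2+g^2\del_\alpha{\cal J}_\alpha
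 &\ge|D\Sigma|^2+g^2|Dq|^2 .\label{boch2}
\end{align}

Call a solution {\it tame} if it is gauge equivalent to ${\rm e}^s\cC_\infty$
with $s$ and $\Sigma$ bounded. Fix any $g_0>0$. We now bound all tame solutions
with $g\ge g_0$. Eq.~(\ref{key}) reads
$\Delta|s|\ge g^2f(|s|)-|K_\infty|$. Since $f$ is bounded, the source can exceed
the restoring term at weak coupling. However, (\ref{div}) shows that the source
is small on average, and this is enough.

Put $\eta=g_0^2f(1)/3$ and ${\cal E}=|Dq_\infty|^2$. By (\ref{div}),
$|K_\infty|\le\eta+\kappa{\cal E}$ with $\kappa=C^2/\eta$.
Let $Y_\lambda>0$ be the Yukawa kernel, the Green function of
$-\Delta+\lambda^2$. By scaling, $\int|\del Y_\lambda|$ is a constant times
$1/\lambda$. Since ${\cal J}$ is bounded on $\cC_\infty$, the convolution
$w=Y_\lambda*{\cal E}$ satisfies
\begin{equation}
 \Delta w=\lambda^2w-{\cal E},\qquad
 0\le w=(\del_\alpha Y_\lambda)*{\cal J}_\alpha\le C/\lambda .
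\end{equation}
Choose $\lambda$ with $\kappa C\lambda\le\eta$, and put $v=|s|-\kappa w$.
On $\{v>1\}$ we have $|s|>1$, and therefore
\begin{equation}
 \Delta v\ge g^2f(|s|)-\eta-\kappa\lambda^2w\ge\eta .
\end{equation}
By (MP), $|s|\le1+\kappa C/\lambda$. The field $q={\rm e}^sq_\infty$ thus stays
in a fixed compact subset of $\cZ$, and is $a'$-regular for some $a'$.
Then (\ref{boch1}) and (MP) give $|\Sigma|\le\sup|Mq|/a'$.
Every tame solution with $g\ge g_0$ therefore obeys
\begin{equation}
 |s|+|q|+|\Sigma|\le C(g_0),\qquad q\mbox{ is }a'(g_0)\mbox{-regular}.
 \label{apriori}
\end{equation}

\section{Existence at Finite Gauge Coupling}

We first show that an approximate solution can be corrected.

\medskip\noindent
(P) {\it Given $a$ and $C_1$, there are $\epsilon_0,C_2>0$, independent of $g$,
with the following property. Suppose a configuration $\cC$ is everywhere
$a$-regular, with $|q|\le C_1$, $|\Sigma|\le C_1g$ and $|F_g|\le\epsilon g^2$
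for some $\epsilon\le\epsilon_0$. Then ${\rm e}^s\cC$ is a solution for some
smooth $s$ with $|s|+|Ds|/g\le C_2\epsilon$.}

\medskip
Rescaling $x$, $A$, $\Sigma$ and $M$, we may put $g=1$. The masses will not
enter the estimates. Note that $K=F_1-\mu/2$ is bounded.
The linearization of $F_1$ is $L=L_0+\Gamma_q$.

Consider $Ls=r$ with $r$ smooth and bounded. By (\ref{L0}),
\begin{equation}
 \tfrac12\Delta|s|^2\ge a^2|s|^2-|r||s| .
 \label{linmp}
\end{equation}
The Dirichlet problem on any ball is solvable because $L$ is positive, and
(\ref{linmp}) gives $|s|\le\sup|r|/a^2$. Let the radius grow. By interior
elliptic estimates, a subsequence converges to a smooth solution on ${\bf R}^d$
with the same bound. It is the only bounded solution, by (MP).

To estimate $Ds$ at a point $x_0$, normalize $S(x_0)=1$. From
$\del_\alpha\Omega=2S\Sigma_\alpha S^\dagger$, the matrices $S^{\pm1}$ are
bounded on the unit ball about $x_0$ in terms of $C_1$. For $\tau=SsS^{-1}$,
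\begin{align}
 \del_\alpha\tau&=S\big(D_\alpha s+[\Sigma_\alpha,s]\big)S^{-1},\nonumber\\
 \Delta\tau&=S\big(D_\alpha D_\alpha s+2[\Sigma_\alpha,D_\alpha s]+[K,s]
 +[\Sigma_\alpha,[\Sigma_\alpha,s]]\big)S^{-1}.
\end{align}
Hence $|\Delta\tau|\le C(|r|+|\tau|+|\del\tau|)$ on this ball. The interior
$W^{2,p}$ estimate for the Laplacian \cite{GT}, with $p>d$ and the first-order
term absorbed by interpolation, bounds $\del\tau(x_0)$. Thus
\begin{equation}
 \|L^{-1}r\|\le C\sup|r|,\qquad \|s\|\equiv\sup(|s|+|Ds|),
 \label{lin}
\end{equation}
with $C$ depending only on $a$ and $C_1$.

For the nonlinear problem put $j=\sinh(\ad s)/\ad s$. This operator is
invertible on $\pp$, and $j=1+O(s^2)$. The finite form of (\ref{var}) is
\begin{align}
 \Sigma'_\alpha&=\cosh(\ad s)\Sigma_\alpha-jD_\alpha s,\nonumber\\
 iA'_\alpha&=iA_\alpha+\sinh(\ad s)\Sigma_\alpha
   -\frac{\cosh(\ad s)-1}{\ad s}D_\alpha s .
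 \label{finite}
\end{align}
In $K'$, second derivatives of $s$ occur only in $-jD_\alpha D_\alpha s$, and
derivatives of $\Sigma$ only in $\cosh(\ad s)K$. Therefore
\begin{equation}
 j^{-1}F_1'=F_1+Ls+Q(s),
\end{equation}
where $Q$ is a smooth function of the values of $s,Ds,\Sigma,K,q$, vanishing to
second order at $(s,Ds)=0$. On the ball $\|s\|\le\theta\le1$ it satisfies
$|Q(s)-Q(\tilde s)|\le C\theta\|s-\tilde s\|$.

By (\ref{lin}), for suitable $C_2$ and $\epsilon_0$ the map
$s\mapsto-L^{-1}(F_1+Q(s))$ preserves and contracts the set of smooth fields
with $\|s\|\le C_2\epsilon$. Its iterates converge to a $C^1$ weak solution of
$F_1+Ls+Q(s)=0$, which is smooth by elliptic regularity. This proves (P).
The new $\Sigma'$ is bounded, by (\ref{finite}).

On $\cC_\infty$ we have $|F_g|=|K_\infty|\le C$. So for all $g$ above some
$g_*$, (P) gives a tame solution $\cC_g={\rm e}^s\cC_\infty$ with
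\begin{equation}
 |s|\le C/g^2 .
 \label{large}
\end{equation}
Now fix $g_0>0$, and suppose a tame solution exists at some $g\ge g_0$.
At another coupling $\tilde g\ge g_0$ its error is
$F_{\tilde g}=\frac12(\tilde g^2-g^2)\mu(q)$. By (\ref{apriori}), the hypotheses
of (P) hold as soon as $|\tilde g^2-g^2|$ is below a positive number which does
not depend on $g$. The corrected solution is again tame. Finitely many steps
lead from $g_*$ to $g_0$. Since $g_0$ was arbitrary, {\it a tame solution
$\cC_g$ exists for every point of $\cM$ and every $g>0$}.

\section{Moduli Space of Walls and Webs}

We can now give the classification. Solutions are said to converge if, after
gauge transformations, they converge locally uniformly with all derivatives.

\medskip\noindent
{\bf Theorem.} {\it Assume (\ref{reg}), and let $d\ge1$ and $0<g\le\infty$.
\begin{itemize}
\item[(i)] The modulus defines a homeomorphism from the gauge classes of bounded
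solutions of (\ref{bps1}), (\ref{bps2}) onto the space $\cM$ of
Eq.~(\ref{moduli}).
\item[(ii)] For $g\ge g_0$ and a modulus represented in $\cV_\rho$, there is a
gauge in which
\begin{equation}
 \sup_x\big(|q_g-q_\infty|+|\Sigma_g-\Sigma_\infty|\big)\le C(g_0,\rho)/g^2 .
 \label{rate}
\end{equation}
\item[(iii)] For $d=1$, a solution is bounded if and only if its tension is
finite. It then tends to vacua $(q_\pm,\Sigma_\pm)$ as $y\to\pm\infty$.
These do not depend on $g$, and
\begin{equation}
 T=(c,\Sigma_+-\Sigma_-),\qquad (b,\Sigma_+-\Sigma_-)=0 .
 \label{T}
\end{equation}
\item[(iv)] If there are finitely many vacua, $\cM$ is compact, so that
(\ref{rate}) is uniform over all topological sectors. If in addition $b=0$,
then $\cM=\{q\in\cV:\mbox{all }P_j(q)=0\}/G$, whatever the masses are.
\end{itemize}}

To prove (i), take any bounded solution. The function
$P_j(q(x))={\rm e}^{w_j\cdot x}P_j(q_0)$ is bounded, so it vanishes if
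$w_j\ne0$. It remains to show that $q_0\in\cZ$. For finite $g$, integrate
(\ref{boch2}) against a cutoff of radius $r$, moving the derivatives on the
left onto the cutoff:
\begin{equation}
 \int_{|x|<r}\big(|D\Sigma|^2+g^2|Dq|^2\big)=O(r^{d-1}).
\end{equation}
The integrand must tend to zero along some sequence $x_n$. There $\mu(q)\to0$
and $(M_\alpha-\Sigma_\alpha)q\to0$, so a subsequence of $q(x_n)$ converges to a
vacuum. At $g=\infty$ the same follows from (\ref{div}). Since $\cZ$ is open in
$\{\nu=0\}$, it contains some $q(x_n)$. Since it is invariant under $\GC$ and
${\rm e}^{M\cdot x}$, it contains $q_0$. The modulus is therefore in $\cM$.

Every point of $\cM$ is attained by the bounded solution $\cC_g$.
By (U), or by Sec.~4 if $g=\infty$, any other bounded solution with that modulus
is gauge equivalent to $\cC_g$. So the map is bijective, and it is continuous
because $h$ is.

For the inverse, take a convergent sequence of moduli. By (\ref{apriori}),
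$\Omega^{\pm1}$ and $\del\Omega$ are locally uniformly bounded along it.
Elliptic estimates for (\ref{master}) then bound all derivatives. Every
subsequential limit is a bounded solution with the limiting modulus, and there
is only one such solution. At $g=\infty$ continuity is explicit in
(\ref{sigma}). This proves (i).

Part (i) also fixes the behavior of webs at infinity. A translation by $x_n$
changes $q_0$ into ${\rm e}^{M\cdot x_n}q_0$. If the sigma model field at $x_n$
tends to a point of $X$, the translates of $\cC_g$ converge to the solution with
that modulus. So $\cC_g$ approaches a vacuum where the sigma model web does.
Along an external leg the limiting modulus is invariant under translations along
the leg, and by uniqueness the limit is a straight wall.

For (ii) it suffices, by (\ref{apriori}), to take $g\ge g_*$.
Eq.~(\ref{large}) gives the estimate for $q$, and shows that
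$K=-g^2\mu/2$ is bounded uniformly in $g$. By (\ref{boch}) and (\ref{sig}),
the difference $\xi_\beta=\Sigma_\beta-\sigma_\beta(q)$ obeys
\begin{equation}
 (L_0+g^2\Gamma_q)\xi_\beta=-L_0\sigma_\beta(q).
\end{equation}
The right side is uniformly bounded, because $Dq$ and
$D_\alpha D_\alpha q=(M_\alpha-\Sigma_\alpha)^2q-Kq$ are.
As in (\ref{linmp}), (MP) gives $|\xi|\le C/g^2$.
Since $\Sigma_\infty=\sigma(q_\infty)$, Eq.~(\ref{rate}) follows.

For (iii) take the gauge $A=0$. A bounded solution has bounded $W$, and hence
finite tension. Conversely let $T<\infty$, and first let $g<\infty$.
The Schwarz inequality gives
\begin{equation}
 |q(y)-q(\tilde y)|^2+g^{-2}|\Sigma(y)-\Sigma(\tilde y)|^2\le T|y-\tilde y| .
 \label{holder}
\end{equation}
The $P_j(q(y))$ grow at most polynomially, so by (\ref{weight}) they are all
constant. Choose $y_n\in[n,n+1]$ at which the energy density tends to zero as
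$|n|\to\infty$. By (\ref{proper}) the points $q(y_n)$ are bounded. They approach
some $\cV_\rho$, so for large $|n|$ they are regular with a common constant.
Since $(M-\Sigma)q\to0$ at these points, $\Sigma(y_n)$ is bounded too.
By (\ref{holder}) the solution is bounded. At $g=\infty$ the same argument
puts $q$ in some $\cV_\rho$, where $\Sigma=\sigma(q)$ is bounded.

In this gauge the BPS equations are the gradient flow of the polynomial $W/2$
for the metric $|dq|^2+|d\Sigma|^2/g^2$. At $g=\infty$ they are the gradient flow
of $W/2$ on the analytic manifold of regular zeros of $\mu$. A relatively
compact trajectory of an analytic gradient flow converges to a critical point
\cite{Loj}, here a vacuum. Writing $q_g={\rm e}^sq_\infty$, we have
$2f(|s|)\le|\mu(q_g)|\to0$ as $y\to\pm\infty$. So $s\to0$, and the vacua are
those of the sigma model.

The first formula in (\ref{T}) is the change in $W$. The second holds because
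$\chi m\phi$ is constant along the wall and equals $(b,\Sigma)$ in a vacuum.
This proves (iii). Thus the preserved SUSY must point along the triplet obtained
by pairing the FI parameters with $\Sigma_+-\Sigma_-$.

For (iv), the proof of (i) showed that each point of $\cM$ has the same values
of the $P_j$ as some vacuum. With finitely many vacua, $\cM$ is therefore a
closed subset of some $\cV_\rho/G$. If $b=0$, the rescaling $q_0\to tq_0$ with
$t>0$ preserves $\nu=0$, the criterion (\ref{stab}) and the vanishing of massive
invariants. The $P_j$ can then be bounded on $\cM$ only if they all vanish.
This completes the proof.

The power in (\ref{rate}) cannot be improved for any wall with $T>0$.
Over a long fixed interval, $\frac{g^2}2\int(c,\mu(q_g))\,dy$ is minus the change
in $(c,\Sigma_g)$, which has a nonzero limit. So the largest distance of $q_g$
from $\cV$ is at least a constant times $g^{-2}$. Nor can (\ref{reg}) simply be
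dropped. For $G=U(1)$ with $b=c=0$, the solutions with $q=0$ and arbitrary
constant $\Sigma$ all have the same modulus.

\section{Domain Wall Solutions: Grassmann, Eguchi-Hanson and ADHM Models}

Take $G=U(N_{\rm C})$ with $N_{\rm F}>N_{\rm C}$ fundamental flavors,
$(s,t)=\tr st$, $c>0$ and $b=0$. Then
$\mu=\phi\phi^\dagger-\chi^\dagger\chi-c$ and $\nu=\phi\chi$.
On $\cV$ the matrix $\phi$ has rank $N_{\rm C}$, so (\ref{reg}) holds.
Every moduli matrix $H_0$ of rank $N_{\rm C}$ gives a point $q_0=(H_0,0)$ of
$\cM$, and (\ref{master}) becomes
\begin{equation}
 \del_\alpha(\Omega^{-1}\del_\alpha\Omega)=g^2c\,(1-\Omega^{-1}\Omega_0),\qquad
 \Omega_0=c^{-1}H_0\,{\rm e}^{2m\cdot x}H_0^\dagger .
 \label{masterU}
\end{equation}
By Sec.~6 and (U), {\it for every $H_0$, $g$ and $d$, Eq.~(\ref{masterU}) has
exactly one positive solution for which the logarithms of the eigenvalues of
$\Omega^{-1}\Omega_0$ are $o(|x|^2)$}. By Sec.~7 it has the asymptotic behavior
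required in Refs.~\cite{INOS,SY,Webs}. This proves the conjectures for walls and
for webs.

If the masses are nondegenerate, the off-diagonal entries of the meson
$\chi\phi$ are massive and vanish on $\cM$. Since $(\chi\phi)^2=0$, we get
$\chi\phi=0$ and hence $\chi=0$. So $\cM$ is the Grassmann manifold at every
coupling.

In this model the solution can also be enclosed explicitly. Let $\delta_\alpha$
be the difference between the largest and smallest eigenvalues of $m_\alpha$,
and put $\delta^2=\sum_\alpha\delta_\alpha^2$. On $\cC_\infty$,
\begin{equation}
 \Sigma_\alpha=\frac1c\phi m_\alpha\phi^\dagger,\quad
 D_\alpha\phi=\phi m_\alpha\Big(1-\frac{\phi^\dagger\phi}c\Big),\quad
 K_\infty=\frac2cD_\alpha\phi(D_\alpha\phi)^\dagger .
\end{equation}
A constant shift of $m_\alpha$ leaves $D_\alpha\phi$ unchanged. Centering the
masses, we find $0\le K_\infty\le\delta^2/2$. On $\cC_g={\rm e}^s\cC_\infty$ we
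have $K_g=\frac12g^2c(1-{\rm e}^{2s})$.

Let $p$ be a convex $C^3$ function with derivative $\dot p$. In a basis where $s$
is diagonal with entries $s_i$,
\begin{equation}
 \tr[\dot p(s)L_0s]+\Delta\,\tr p(s)
 =\sum_{i,k}\frac{\dot p(s_i)-\dot p(s_k)}{s_i-s_k}
 \Big(|(Ds)_{ik}|^2+|[\Sigma,s]_{ik}|^2\Big)\ge0,
\end{equation}
where the quotient means $\ddot p(s_i)$ if $s_i=s_k$.
Integrating (\ref{var}) as before gives
\begin{equation}
 \Delta\,\tr p(s)\ge
 \tr\Big[\dot p(s)\Big(K_\infty+\frac{g^2c}2({\rm e}^{2s}-1)\Big)\Big].
\end{equation}
Choose first $p(t)=\max(t,0)^4$. If $g^2c>\delta^2$, choose also
$p(t)=\max(t_0-t,0)^4$, where ${\rm e}^{2t_0}=1-\delta^2/(g^2c)$.
In both cases the right side has a positive lower bound wherever $\tr p(s)$
exceeds a given positive number. So (MP) gives $\tr p(s)=0$, that is,
$t_0\le s\le0$. Since $\Omega=S_\infty{\rm e}^{-2s}S_\infty^\dagger$ and
$\Omega_0=S_\infty S_\infty^\dagger$, we obtain the matrix inequalities
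\begin{equation}
 \Omega_0\ \le\ \Omega\ \le\ \Big(1-\frac{\delta^2}{g^2c}\Big)^{-1}\Omega_0 .
 \label{sandwich}
\end{equation}
The left one holds for all $g$, and the right one for $g^2c>\delta^2$.
The factor does not depend on $N_{\rm C}$, $N_{\rm F}$ or $H_0$.

The Eguchi-Hanson model is the case $N_{\rm C}=1$, $N_{\rm F}=2$, with $d=1$ and
$m=\frac\delta2\sigma_3$. Here $\cM={\bf C}P^1$. Its poles are the two vacua,
and at the other points (\ref{sigma}) gives
\begin{equation}
 \phi_{1,2}=\sqrt{\frac c2\big(1\pm\tanh\delta(y+y_0)\big)}\;
 {\rm e}^{\pm i\varphi_0/2},\qquad
 \Sigma=\frac\delta2\tanh\delta(y+y_0).
\end{equation}
This is the wall of Refs.~\cite{AT,ANNS}. At its center $K_\infty=\delta^2/2$.
The right inequality in (\ref{sandwich}) says that
$\del_y\Sigma_g\le\delta^2/2$. In view of (\ref{rate}), the coefficient of
$\delta^2/(g^2c)$ in (\ref{sandwich}) therefore cannot be lowered.

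Finally we take a non-Abelian model with adjoint matter. Let $G=U(k)$, with an
adjoint hypermultiplet $(B_1,B_2)$ of mass $m>0$, a massless fundamental
$(I,J)$, and $c>0$, $b=0$. On $\cZ$ the group acts freely, $J=0$, the $B_i$
commute, and $I$ is a cyclic vector. The quotient $X$ is the Hilbert scheme of
ideals of codimension $k$ in ${\bf C}[z_1,z_2]$ \cite{Nak2}.

The invariants $\tr B_1^n$ and $\tr B_2^n$ are massive, so both matrices are
nilpotent on $\cM$. Conversely, commuting nilpotent matrices can be made
strictly triangular together, and diagonal elements of $\GC$ then contract $q$
to zero. Thus at every coupling the total moduli space of walls is the punctual
Hilbert scheme, consisting of the ideals supported at the origin. It is
irreducible of complex dimension $k-1$ \cite{Bri}.

For $k\ge2$ its generic point is an ideal
\begin{equation}
 \big(z_1^k,\ z_2-t_1z_1-\dots-t_{k-1}z_1^{k-1}\big),\qquad t_1\ne0 .
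\end{equation}
The flow ${\rm e}^{My}$ sends $t_n$ to ${\rm e}^{-(n+1)my}t_n$, so the ideal tends
to $(z_1^k,z_2)$ as $y\to+\infty$. Solving for $z_1$ instead shows that it tends
to $(z_1,z_2^k)$ as $y\to-\infty$. In these vacua
$\Sigma_\pm=\pm m\,{\rm diag}(0,1,\dots,k-1)$. For every $g$ we thus obtain a
family of walls with $k-1$ complex parameters and tension
\begin{equation}
 T=c\,m\,k(k-1).
\end{equation}

\begin{thebibliography}{99}

\bibitem{AT} E.~R.~C.~Abraham and P.~K.~Townsend,
Phys.\ Lett.\ {\bf B291} (1992) 85.

\bibitem{ANNS} M.~Arai, M.~Naganuma, M.~Nitta and N.~Sakai,
``BPS wall in ${\cal N}=2$ SUSY nonlinear sigma model with Eguchi-Hanson
manifold'', hep-th/0302028; see also hep-th/0211103.

\bibitem{GTT} J.~P.~Gauntlett, D.~Tong and P.~K.~Townsend, hep-th/0012178;
D.~Tong, hep-th/0202012.

\bibitem{INOS} Y.~Isozumi, M.~Nitta, K.~Ohashi and N.~Sakai, hep-th/0404198;
``Non-Abelian walls in supersymmetric gauge theories'', hep-th/0405194.

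\bibitem{Global} M.~Eto, Y.~Isozumi, M.~Nitta, K.~Ohashi, K.~Ohta, N.~Sakai and
Y.~Tachikawa, ``Global structure of moduli space for BPS walls'',
hep-th/0503033.

\bibitem{Index} K.~S.~M.~Lee, hep-th/0211058;
N.~Sakai and D.~Tong, hep-th/0501207.

\bibitem{SY} N.~Sakai and Y.~Yang, ``Moduli space of BPS walls in
supersymmetric gauge theories'', hep-th/0505136.

\bibitem{Webs} M.~Eto, Y.~Isozumi, M.~Nitta, K.~Ohashi and N.~Sakai,
``Webs of walls'', hep-th/0506135.

\bibitem{Networks} M.~Eto, M.~Kawaguchi, M.~Nitta and R.~Sasaki,
arXiv:2003.13520.

\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v{c}ek,
Commun.\ Math.\ Phys.\ {\bf 108} (1987) 535.

\bibitem{Nak1} H.~Nakajima, Duke Math.\ J.\ {\bf 76} (1994) 365.

\bibitem{BDGH} M.~Bullimore, T.~Dimofte, D.~Gaiotto and J.~Hilburn,
arXiv:1603.08382; M.~Bullimore and D.~Zhang, arXiv:2109.10907.

\bibitem{KN} G.~Kempf and L.~Ness, Lecture Notes in Math.\ {\bf 732} (1979) 233;
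A.~D.~King, Quart.\ J.\ Math.\ {\bf 45} (1994) 515.

\bibitem{DCS} S.~K.~Donaldson, Proc.\ London Math.\ Soc.\ {\bf 50} (1985) 1 and
{\bf 55} (1987) 127; K.~Corlette, J.\ Diff.\ Geom.\ {\bf 28} (1988) 361;
C.~T.~Simpson, J.\ Amer.\ Math.\ Soc.\ {\bf 1} (1988) 867.

\bibitem{Mundet} I.~Mundet i Riera, J.\ Reine Angew.\ Math.\ {\bf 528} (2000) 41.

\bibitem{Venu} S.~Venugopalan, ``Vortices on surfaces with cylindrical ends'',
arXiv:1312.1074.

\bibitem{Frau} U.~Frauenfelder, ``Vortices on the cylinder'', math/0507285.

\bibitem{Cylinder} M.~Eto et al., ``Non-Abelian vortices on cylinder: duality
between vortices and walls'', hep-th/0601181.

\bibitem{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan,
{\it Geometric Invariant Theory}, 3rd ed.\ (Springer, 1994), Ch.~1.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential
Equations of Second Order}, 2nd ed.\ (Springer, 1983), Theorem~9.11.

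\bibitem{Loj} S.~\L ojasiewicz, ``Sur les trajectoires du gradient d'une fonction
analytique'', Seminari di Geometria 1982--1983 (Bologna, 1984) 115.

\bibitem{Nak2} H.~Nakajima, {\it Lectures on Hilbert Schemes of Points on
Surfaces} (AMS, 1999), Chs.~1--3.

\bibitem{Bri} J.~Brian\c{c}on, Invent.\ Math.\ {\bf 41} (1977) 45.

\end{thebibliography}

\end{document}
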